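\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\add}{add}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bL}{\mathbf{L}}

\title{Tilting bundles from full exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
If a smooth projective variety has a full exceptional collection which contains a vector bundle, then every projective bundle of sufficiently large rank over it has a tilting bundle. We give an explicit bound for the rank, and extend the method to toric Deligne-Mumford stacks.
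\end{abstract}

\section{Introduction}

A tilting bundle on a smooth projective variety $X$ is a vector bundle which generates the derived category and has no higher self-extensions. It gives a derived equivalence between $X$ and a finite dimensional algebra. Full exceptional collections are easier to find, because they can be built along flips and contractions, but their members may be complexes with extensions in many degrees. It is an open problem whether a variety with a full exceptional collection has a tilting bundle.

The positive results require extra control of the extensions or of the geometry. A full exceptional collection of $\dim X+1$ sheaves is strong (\cite{BP}). Hille and Perling \cite{HP2} removed the groups $\Ext^1$ by universal extensions when the higher groups vanish, and thereby treated rational surfaces. Bodzenta and Bondal \cite{BB} gave a criterion in terms of a collection and its dual. Tilting bundles pass to projective bundles (cf.\ \cite{CDM}), and Bakhtary \cite{Ba} proved that they pass to blow-ups. In these last results the base and the center are assumed to have tilting bundles already.

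In \S 2, we answer the stable form of the problem for every collection which contains at least one vector bundle. The other members may be arbitrary complexes, and nothing is assumed about their extensions. We attach an integer, the defect, to a collection, and show that it drops by $N$ on any $\mathbf{P}^N$-bundle until it reaches zero. It follows that $X \times \mathbf{P}^N$ has a tilting bundle for large $N$. For a collection of $m$ vector bundles, $N \ge m-\dim X-2$ suffices. The problem for $X$ itself remains open.

In \S 3, we consider toric stacks. They have full exceptional collections by Kawamata \cite{K1}, but in general no tilting bundles which are sums of line bundles (\cite{HP1}, \cite{Ef}). Orlov conjectured that they have full strong exceptional collections (\cite{Ef}~\S 1), and hence tilting objects. We prove the latter consequence stably: every smooth projective toric Deligne-Mumford stack has a tilting bundle after multiplication by a projective space.

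\section{Projective bundles}

Let $X$ be a smooth projective variety of dimension $n$ over a field $k$, and let $D(X)=D^b(\text{Coh}(X))$. For $F \in D(X)$ with derived dual $F^{\vee}$, we put
\[
u(F)=\sup\{q \mid \cH^q(F) \ne 0\}, \qquad \ell(F)=-u(F^{\vee}).
\]
These are the highest and the lowest degrees in the minimal free complexes which represent the stalks of $F$. Thus $F$ is a vector bundle if and only if $u(F) \le 0 \le \ell(F)$. We have $\cH^q(F)=0$ for $q<\ell(F)$. Conversely, if $\cH^q(F)=0$ for $q<c$, then $\ell(F) \ge c-n$. A distinguished triangle $F_1 \to F_2 \to F_3$ gives
\[
u(F_2) \le \max\{u(F_1),u(F_3)\}, \qquad
\ell(F_2) \ge \min\{\ell(F_1),\ell(F_3)\}.
\]

We order an exceptional collection $(E_1,\dots,E_m)$ so that $\RHom(E_j,E_i)=0$ for $j>i$. The left mutation $\bL_EF$ is the cone of the evaluation $\RHom(E,F) \otimes E \to F$. Replacing an adjacent pair $(E,F)$ by $(\bL_EF,E)$ gives an exceptional collection which generates the same subcategory (\cite{Bo}).

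Assume that the collection is full. For each $i$ there is a triangle
\begin{equation}\label{dualtri}
E_i' \to E_i \to G_i
\end{equation}
such that $G_i \in \langle E_{i+1},\dots,E_m \rangle$ and $\RHom(E_i',E_j)=0$ for $j>i$. We call $E_i'$ the dual object of $E_i$. It satisfies
\begin{equation}\label{dual}
\RHom(E_i',E_i)=k, \qquad \RHom(E_i',E_j)=0 \quad (j \ne i).
\end{equation}
These equations determine $E_i'$, because the left orthogonal of the $E_j$ for $j \ne i$ is generated by the exceptional object $E_i'$. We define the \emph{defect} of the collection by
\[
\delta=\max_{1 \le i \le m}\{u(E_i)-\ell(E_i')\}.
\]
It does not change when the members are shifted. Since $E_m'=E_m$, we have $\delta \ge 0$.

\begin{Thm}\label{main}
Let $X$ be a smooth projective variety of dimension $n$ which has a full exceptional collection $(E_1,\dots,E_m)$ containing a vector bundle. Let $p\colon Y=\mathbf{P}(\cE) \to X$ be the projective bundle of a vector bundle $\cE$ of rank $N+1$.

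(1) If $E_m$ is a vector bundle and the defect is $\delta$, then $Y$ has a full exceptional collection which ends with $p^*E_m$ and whose defect is at most $\max\{\delta-N,0\}$.

(2) There is an integer $N_0$, independent of $\cE$, such that $Y$ has a tilting bundle whenever $N \ge N_0$.

(3) We can take $N_0=m-2$ if all the $E_i$ are sheaves, and $N_0=m-n-2$ if all of them are vector bundles.
\end{Thm}

\begin{proof}
We first explain the role of the defect. The following lemma is obtained by iterating the dual form of Bakhtary's criterion (\cite{Ba}~Theorem~3.1), which is based on the gluing construction of Liu, Vit\'oria and Yang \cite{LVY}.

\begin{Lem}\label{glue}
A smooth projective variety with a full exceptional collection of defect $0$ has a tilting bundle.
\end{Lem}

\begin{proof}
We include the argument, since we shall also apply it to stacks. After shifting, we may assume that $u(E_i) \le 0 \le \ell(E_i')$ for all $i$. We use descending induction on $i$. Suppose that $T$ is a vector bundle without higher self-extensions which generates $\langle E_{i+1},\dots,E_m \rangle$ as a thick subcategory, where $T=0$ if $i=m$. This subcategory is equivalent to the bounded homotopy category of $\add T$, the category of direct summands of finite sums of copies of $T$.

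We represent $G=G_i$ by a bounded complex in $\add T$, and take its stupid truncations $G^{\ge 0} \to G \to G^{\le -1}$. Let $P[1]$ be the cone of the composition $E_i \to G \to G^{\le -1}$. By (\ref{dualtri}) and the octahedral axiom, there are triangles
\[
G^{\le -1}[-1] \to P \to E_i, \qquad E_i' \to P \to G^{\ge 0}.
\]
The first gives $u(P) \le 0$ and the second gives $\ell(P) \ge 0$. Hence $P$ is a vector bundle.

Since $\RHom(T,E_i)=0$ and $\RHom(E_i',T)=0$, we have
\[
\begin{split}
&\RHom(T,P) \cong \RHom(T,G^{\le -1}[-1]), \\
&\RHom(P,T) \cong \RHom(G^{\ge 0},T).
\end{split}
\]
Neither complex has cohomology in positive degrees. It follows that the same is true of $\RHom(P,G^{\le -1}[-1])$. We also have $\RHom(P,E_i) \cong \RHom(E_i,E_i)=k$. Therefore $\Ext^q(P,P)=0$ for $q>0$. Thus $P \oplus T$ has no higher self-extensions, and it generates $\langle E_i,\dots,E_m \rangle$.
\end{proof}

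We now construct the collection in (1). Put $V=E_m$, and let $\cO(1)$ be the tautological quotient of $p^*\cE$. Let $L_0=\cO_X,L_1,\dots,L_N$ be line bundles on $X$, to be chosen later. For $0 \le j \le N$ and $1 \le i \le m$, we set
\[
E_{j,i}=p^*(E_i \otimes L_j)(-j), \qquad V_j=E_{j,m}.
\]
By Orlov's projective bundle formula \cite{Or}, these objects form a full exceptional collection on $Y$ when they are ordered first by decreasing $j$ and then by increasing $i$. For $i<m$, we define
\[
F_{j,i}^j=E_{j,i}, \qquad
F_{j,i}^{h+1}=\bL_{V_{h+1}}F_{j,i}^h \quad (j \le h<N).
\]
We write $F_j^h$ for the sequence $(F_{j,1}^h,\dots,F_{j,m-1}^h)$. Thus an object in the $j$-th block is mutated $N-j$ times. We shall see that each mutation lowers our bound for $u$ by one, while $\ell$ of the dual object is already raised by $j$. The total gain is then $N$ in every block.

\begin{Lem}\label{coll}
(1) The sequence
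\begin{equation}\label{new}
(F_N^N,\dots,F_0^N,V_N,\dots,V_0)
\end{equation}
is a full exceptional collection on $Y$.

(2) In this collection, we have $\ell((F_{j,i}^N)')=\ell(E_i')+j$.

(3) If $\Ext^q(V_h,V_j)=0$ for all $q>0$ and $h>j$, then $\ell(V_h') \ge 0$ for all $h$.
\end{Lem}

\begin{proof}
(1) Suppose that $(F_h^h,\dots,F_0^h,V_h,\dots,V_0)$ is an exceptional collection which generates the same subcategory as the $E_{j,i}$ for $j \le h$. This is clear for $h=0$. We add the block $(F_{h+1}^{h+1},V_{h+1})$ on the left, and move $V_{h+1}$ to the right past $F_h^h,\dots,F_0^h$ by mutations. We obtain the same statement for $h+1$.

(2) Let $\Omega^j=\Omega^j_{Y/X}$. For $0 \le j,j' \le N$, Bott's formula says that $Rp_*(\Omega^j(j-j'))$ is $\cO_X[-j]$ if $j=j'$, and is zero otherwise. We put
\[
E_{j,i}'=p^*(E_i' \otimes L_j) \otimes (\Omega^j(j))^{\vee}[-j].
\]
By the projection formula, $\RHom(E_{j,i}',E_{j',i'})$ is $k$ if $(j,i)=(j',i')$, and is zero otherwise.

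If $i<m$, then in particular $\RHom(E_{j,i}',V_h)=0$ for all $h$. Hence
\[
\RHom(E_{j,i}',F_{j',i'}^N) \cong \RHom(E_{j,i}',E_{j',i'})
\]
for all $j'$ and all $i'<m$. By (\ref{dual}), the dual object of $F_{j,i}^N$ is $E_{j,i}'$. The assertion follows from the formula for this object.

(3) The bundle $T=\bigoplus_{j<h}V_j$ has no higher self-extensions. Hence the object $G$ in the triangle $V_h' \to V_h \to G$ is represented by a bounded complex $G^{\bullet}$ in $\add T$. The complex $\Hom(G^{\bullet},T)$ of projective $\End(T)$-modules computes $\RHom(V_h,T)$, so it has no cohomology in positive degrees. It is therefore homotopy equivalent to a bounded complex of finitely generated projective modules in degrees $\le 0$. Since $\Hom(-,T)$ is an anti-equivalence between $\add T$ and the category of such modules, we can choose $G^{\bullet}$ in degrees $\ge 0$. Thus $\ell(G) \ge 0$, and $\ell(V_h') \ge 0$.
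\end{proof}

The line bundles $L_j$ can supply positivity only in the direction of $X$. We control the direction of the fibers by a version of Castelnuovo-Mumford regularity for complexes. For $G \in D(Y)$ and $h \in \mathbf{Z}$, we put
\[
\begin{split}
&A_h(G)=Rp_*(G(h)), \\
&v_h(G)=\sup_{1 \le s \le N}\{u(A_{h-s}(G))-s\}, \\
&u_h(G)=\max\{u(A_h(G)),v_h(G)\}.
\end{split}
\]
Since $Rp_*\cO(-s)=0$ for $1 \le s \le N$, we have
\begin{equation}\label{start}
u_j(E_{j,i})=u(E_i).
\end{equation}

\begin{Lem}\label{reg}
Let $G \in D(Y)$, and let $t$ be an integer such that $u_h(G) \le t$. Put $A=A_{h+1}(G)$.

(1) We have $u(A) \le t$. If $v_h(G)<t$, then $\cH^t(A)$ is a quotient of $\cE \otimes \cH^t(A_h(G))$.

(2) We have $u(G) \le t$.

(3) Let $U$ be a vector bundle on $X$ such that $\Ext^q(U,\cH^e(A))=0$ for all $q>0$ and all $e$. Put $W=p^*U(-h-1)$ and $\tilde G=\bL_WG$. Then $v_{h+1}(\tilde G)<t$, $u_{h+1}(\tilde G) \le t$, and
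\begin{equation}\label{coker}
\cH^t(A_{h+1}(\tilde G)) \cong
\Coker\bigl(\Hom(U,\cH^t(A)) \otimes U \to \cH^t(A)\bigr).
\end{equation}
\end{Lem}

\begin{proof}
(1) We tensor $G(h)$ with the exact Koszul complex
\[
0 \to p^*{\textstyle\bigwedge^{N+1}}\cE(-N) \to \dots \to
p^*{\textstyle\bigwedge^2}\cE(-1) \to p^*\cE \to \cO(1) \to 0
\]
and apply $Rp_*$. We find that the cone $C$ of $\cE \otimes A_h(G) \to A$ is a successive extension of the objects $\bigwedge^{s+1}\cE \otimes A_{h-s}(G)[s]$ for $1 \le s \le N$. Hence $u(C) \le v_h(G)$, which gives both assertions.

(2) By definition, $v_{h+1}(G) \le u_h(G)-1<t$. Together with (1), this gives $u_{h+1}(G) \le t$. By induction, $u(A_b(G)) \le t$ for all $b \ge h$. For large $b$, the sheaves $\cH^q(G)(b)$ are relatively generated and have no higher direct images. Hence $u(G)=u(A_b(G)) \le t$.

(3) We have $A_{h+1-s}(W)=0$ for $1 \le s \le N$. Therefore $v_{h+1}(\tilde G)=v_{h+1}(G)<t$. We also have $A_{h+1}(W)=U$ and $\RHom(W,G) \cong \RHom(U,A)$. Thus there is a triangle
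\[
\RHom(U,A) \otimes U \to A \to A_{h+1}(\tilde G)
\]
whose first arrow is the evaluation. By the assumption on $U$, we have $\Hom(U,A[e]) \cong \Hom(U,\cH^e(A))$ for all $e$, and this vanishes for $e>t$ by (1). The long exact sequence of cohomology sheaves gives $u(A_{h+1}(\tilde G)) \le t$ and (\ref{coker}).
\end{proof}

We can now prove part (1) of the theorem. Let $H$ be an ample line bundle on $X$. We put $L_h=H^{-a_h}$, where $a_0=0$ and $a_1,\dots,a_N$ are chosen successively. Suppose that $a_0,\dots,a_h$ have been chosen. They determine the objects $F_{j,i}^h$ for $j \le h$. Let $\mathcal{S}_h$ be the finite set of nonzero cohomology sheaves of the complexes $A_{h+1}(F_{j,i}^h)$. By Serre's theorems, we can take $a_{h+1}$ so large that $U=V \otimes L_{h+1}$ satisfies the following conditions.

(a) For every $S \in \mathcal{S}_h$, the sheaf $U^{\vee} \otimes S$ is globally generated and has no higher cohomology.

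(b) For $q>0$ and $j \le h$, we have
\[
\Ext^q(V_{h+1},V_j) \cong
H^q(X,U^{\vee} \otimes V \otimes L_j \otimes \text{Sym}^{h+1-j}\cE)=0.
\]

Since the pairing $U^{\vee} \otimes U \to \cO_X$ is surjective, (a) implies that $\Hom(U,S) \otimes U \to S$ is surjective for $S \in \mathcal{S}_h$. We apply Lemma~\ref{reg}~(3) to $G=F_{j,i}^h$ and $t=u_h(G)$. The cokernel (\ref{coker}) vanishes, so
\[
u_{h+1}(F_{j,i}^{h+1}) \le u_h(F_{j,i}^h)-1.
\]
By (\ref{start}) and Lemma~\ref{reg}~(2), we obtain $u(F_{j,i}^N) \le u(E_i)-(N-j)$. Lemma~\ref{coll}~(2) then gives
\[
u(F_{j,i}^N)-\ell((F_{j,i}^N)')
\le u(E_i)-(N-j)-\ell(E_i')-j \le \delta-N.
\]
By (b) and Lemma~\ref{coll}~(3), we also have $u(V_h)-\ell(V_h') \le 0$. Therefore the collection (\ref{new}) has defect at most $\max\{\delta-N,0\}$, and (1) is proved.

For (2), we move the given vector bundle to the last place by applying left mutations to the members which follow it. Let $N_0$ be the defect of the resulting collection. Then (2) follows from (1) and Lemma~\ref{glue}.

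For (3), let $E_c$ be a vector bundle. By Serre duality,
\[
(E_{c+1} \otimes \omega_X,\dots,E_m \otimes \omega_X,E_1,\dots,E_c)
\]
is again a full exceptional collection. So we may assume that $E_m$ is a vector bundle, and then the index $m$ contributes $0$ to the defect. It remains to apply the following lemma to the indices $i \le m-1$.

\begin{Lem}\label{bound}
If all the members of a full exceptional collection on $X$ are sheaves, then $\ell(E_i') \ge 1-i$. If all of them are vector bundles, then $\ell(E_i') \ge n+1-i$.
\end{Lem}

\begin{proof}
Put $B_i=\bL_{E_1} \cdots \bL_{E_{i-1}}E_i$. Then $\RHom(E_j,B_i)$ is $k$ for $j=i$ and is zero otherwise. By Serre duality and (\ref{dual}), we have $E_i' \cong B_i \otimes \omega_X^{-1}[-n]$. Hence $\ell(E_i')=\ell(B_i)+n$.

If $E$ is a sheaf and $F$ has cohomology only in degrees $\ge c$, then so does $\RHom(E,F)$. Thus $\bL_EF$ has cohomology only in degrees $\ge c-1$. In the first case, $B_i$ therefore has cohomology only in degrees $\ge 1-i$, and $\ell(B_i) \ge 1-i-n$.

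If $E$ is a vector bundle, then $\ell(\RHom(E,F) \otimes E) \ge \ell(F)$, so that $\ell(\bL_EF) \ge \ell(F)-1$. In the second case, we therefore have $\ell(B_i) \ge 1-i$.
\end{proof}

This completes the proof of Theorem~\ref{main}.
\end{proof}

\begin{Rem}
(1) Part (1) of the theorem can be iterated. Hence every tower of projective bundles over $X$ of total relative dimension at least $\delta$ has a tilting bundle. For example, $X \times (\mathbf{P}^1)^{\delta}$ has one.

(2) The case $N=0$ of part (3) shows that $X$ itself has a tilting bundle if it has a full exceptional collection of at most $n+2$ vector bundles.

(3) The indecomposable summands of our tilting bundles need not be exceptional. We make no claim about strong exceptional collections.
\end{Rem}

\section{Toric stacks}

In this section we work over $\mathbf{C}$. On a stack, the twists of a single line bundle by an ample class on the coarse space cannot generate all coherent sheaves, because they involve only one character of each stabilizer. We deal with this by using different characters in successive blocks. As in \cite{K1} and \cite{Ef}, our toric stacks have trivial generic stabilizer.

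\begin{Thm}\label{toric}
Let $\cX$ be a smooth toric Deligne-Mumford stack whose coarse moduli space is projective. Then $\cX \times \mathbf{P}^N$ has a tilting bundle for all sufficiently large $N$.
\end{Thm}

\begin{proof}
We start with a consequence of Kawamata's construction.

\begin{Lem}
The stack $\cX$ has a full exceptional collection which ends with $\cO_{\cX}$.
\end{Lem}

\begin{proof}
We use the following results of \cite{K1}~\S\S 4--6 (see \cite{K2} for a correction of notation). The toric minimal model program connects $\cX$ to a Mori fiber space by divisorial contractions and flips. For each step $\cX_1 \dashrightarrow \cX_2$ there is a fully faithful functor $R\mu_*L\nu^*\colon D(\cX_2) \to D(\cX_1)$, where $\mu$ and $\nu$ are the projections from a common toric birational model. The orthogonal complement of its image has a full exceptional collection. The derived category of the Mori fiber space has a semi-orthogonal decomposition into line bundle twists of the pull-back of the derived category of the base, which is a toric stack of smaller dimension.

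The functor $R\mu_*L\nu^*$ preserves the structure sheaf, because toric singularities are rational. By induction on the dimension, $\cX$ therefore has a full exceptional collection containing a line bundle. We move this line bundle to the last place by mutations, and tensor the collection with its inverse.
\end{proof}

Let $(E_1,\dots,E_m)$ be such a collection. The category $D(\cX)$ consists of perfect complexes and has finite dimensional graded morphism spaces. The definitions of \S 2 and the proofs of Lemmas~\ref{glue}, \ref{coll} and \ref{reg} apply to the projection $p\colon \cX \times \mathbf{P}^N \to \cX$, with $V=\cO_{\cX}$ and $\cE=\cO_{\cX}^{\oplus N+1}$. Let $\delta$ be the defect of the collection.

Let $\pi\colon \cX \to X$ be the morphism to the coarse space, and let $H$ be an ample line bundle on $X$. The functor $\pi_*$ is exact and preserves coherence. The stack $\cX$ is a quotient of an open subset of an affine space by a diagonalizable group. Only finitely many subgroups occur as stabilizers, they are finite, and their characters extend to the whole group. Hence there are line bundles $M_1,\dots,M_r$ whose fibers at any point contain all the characters of its stabilizer. For a coherent sheaf $Q$ on $\cX$, it follows that
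\begin{equation}\label{detect}
\pi_*(Q \otimes M_b^{-1})=0 \text{ for } 1 \le b \le r
\quad \Longrightarrow \quad Q=0.
\end{equation}
Indeed, if $Q \ne 0$, then some $Q \otimes M_b^{-1}$ surjects onto the structure sheaf of the residual gerbe of a closed point, whose direct image is not zero.

We extend the sequence by $M_{b+r}=M_b$. We put $L_h=M_h \otimes \pi^*H^{-a_h}$ for $1 \le h \le N$, and form the collection (\ref{new}). We choose $a_{h+1}$ successively, so large that condition (b) of \S 2 holds and that, for every $S \in \mathcal{S}_h$, the sheaf $\pi_*(S \otimes L_{h+1}^{-1})$ is globally generated and has no higher cohomology. Lemma~\ref{reg}~(3) then applies at each step with $U=L_{h+1}$.

\begin{Lem}\label{steps}
Fix $j$ and $i<m$, and write $F^h=F_{j,i}^h$. Then $u_h(F^h)$ is a non-increasing function of $h$ for $j \le h \le N$. If $j \le h \le N-r$, then
\[
u_{h+r}(F^{h+r}) \le u_h(F^h)-1.
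\]
\end{Lem}

\begin{proof}
The first assertion is contained in Lemma~\ref{reg}~(3). Put $t=u_h(F^h)$. For $h<b \le h+r$, the same lemma gives $u_b(F^b) \le t$ and $v_b(F^b)<t$. We set $Q_b=\cH^t(A_b(F^b))$. It is sufficient to prove that $Q_{h+r}=0$.

By (\ref{coker}), $Q_b$ is the cokernel of $\Hom(L_b,S) \otimes L_b \to S$, where $S=\cH^t(A_b(F^{b-1}))$. The exact functor $\pi_*(- \otimes L_b^{-1})$ transforms this homomorphism into the evaluation of the global sections of $\pi_*(S \otimes L_b^{-1})$, which is surjective. Hence
\[
\pi_*(Q_b \otimes M_b^{-1})=0.
\]

If $h<b<h+r$, then $Q_{b+1}$ is a quotient of $\cH^t(A_{b+1}(F^b))$. The latter is a quotient of $Q_b^{\oplus N+1}$ by Lemma~\ref{reg}~(1), because $v_b(F^b)<t$. Thus $Q_{h+r}$ is a quotient of a sum of copies of $Q_b$ for each $b$ with $h<b \le h+r$. By exactness, $\pi_*(Q_{h+r} \otimes M_b^{-1})=0$ for these $r$ consecutive values of $b$. Therefore $Q_{h+r}=0$ by (\ref{detect}).
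\end{proof}

By Lemma~\ref{steps}, (\ref{start}) and Lemma~\ref{reg}~(2), we have
\[
u(F_{j,i}^N) \le u(E_i)-\lfloor (N-j)/r \rfloor.
\]
Hence Lemma~\ref{coll}~(2) gives
\[
u(F_{j,i}^N)-\ell((F_{j,i}^N)')
\le \delta-j-\lfloor (N-j)/r \rfloor
\le \delta-\lfloor N/r \rfloor.
\]
The members $V_h$ contribute at most $0$ to the defect by Lemma~\ref{coll}~(3). Thus the collection (\ref{new}) has defect $0$ when $N \ge r\delta$, and Lemma~\ref{glue} yields a tilting bundle.
\end{proof}

\begin{Rem}
The toric structure is used only to find the collection and the line bundles $M_b$. The theorem therefore holds for every smooth proper Deligne-Mumford stack with projective coarse space which has a full exceptional collection containing a line bundle, and finitely many line bundles satisfying (\ref{detect}).
\end{Rem}

\end{document}
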